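\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear]{natbib}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1:}\\}
\newcommand{\eop}{\hfill$\blacksquare$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\begin{document}

\title{\textbf{On Moment Determinacy of the Dirichlet Process and Other Normalized Random Measures}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is classical when a Dirichlet process or a normalized random measure has finite moments. We study when these moments determine the random measure. We show that a Dirichlet process is almost surely determined by its moments whenever they exist, for every base measure and in every dimension, although Carleman's condition can fail. For Pitman--Yor and normalized generalized gamma processes with index $\sigma\in(0,1)$ and any nonatomic base measure $H$ on the line, determinacy holds almost surely if polynomials are dense in $L^{2\sigma}(H)$, and fails almost surely otherwise. For base measures with power law densities, we also find the exact thresholds for a scale of priors between these two families, and for location mixtures.
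\end{abstract}

\section{Introduction}

In a number of problems a distribution is accessible only through its moments. In a random coefficient regression with bounded regressors, for example, identification rests on the assumption that no other distribution shares the moments of the coefficients (\citealt{BerHal92,Mas18}). The method of moments requires the same assumption of a limit law. Bayesian nonparametric priors make the distribution random. The standard choices are the Dirichlet process (DP, \citealt{Fer73}), the Pitman--Yor process (PYP, \citealt{PitYor97}), and normalized random measures with independent increments (NRMI, \citealt{Regetal03}), which include the normalized generalized gamma process (NGGP, \citealt{Lijetal07}). Necessary and sufficient conditions for a draw from these priors to have finite moments go back to \citet{FeiTwe89} and \citet{Regetal03}. To our knowledge, no such condition is available for the draw to be \emph{determined} by its moments, even for the DP.

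All of these priors generate random measures of the form
\begin{align}\label{model}
P=\sum_{k\geq 1} w_k\delta_{X_k},\qquad X_1,X_2,\ldots\stackrel{\text{iid}}{\sim} H,
\end{align}
where the weights $w_k$ are positive, sum to one, and are independent of the atoms $X_k$. The probability measure $H$ is the base measure, and it is also the mean of $P$.

We ask two questions about Model \eqref{model}: (i) for which base measures is $P$ determined by its moments, and (ii) how does the answer depend on the weights? For the DP, the existence of the moments turns out to be the only requirement. Thus $H$ may be lognormal, or may have no moment of any positive order. For the PYP and the NGGP with index $\sigma$, the answer is an approximation property of $H$ in $L^{2\sigma}(H)$. It follows, for instance, that with a lognormal base measure the DP is almost surely determinate, whereas the PYP is almost surely indeterminate for every $\sigma>0$.

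The deterministic moment problem has a long history, described in \citet{Akh65} and \citet{Sch20}. Its most widely used tests are one-sided. Carleman's condition gives determinacy when the moments grow slowly. Krein's condition gives indeterminacy when a density is not too small, and has a discrete version due to \citet{Ped98}. Necessary and sufficient conditions in terms of entire functions or their zero sets originate with \citet{deB59}; see \citet{BorSod98} and \citet{Pol15}. They involve all suitable discrete subsets of the support, and are hard to evaluate when the atoms are dense and randomly placed. Stability under exponentially small perturbations was studied by \citet{Yud00} and \citet{BorSod11}. The measure $P$ is not a perturbation of its mean in that sense.

For random measures, existing theory provides two sufficient conditions. The first is that the mean $H$ is itself determinate. This is the assumption under which \citet{Naketal26} apply the method of moments to spectral measures converging to a DP. The second is Carleman's condition, which can be checked with the tail envelopes of \citet{DosSel82} for the DP and of \citet{Paletal22} for the NGGP. We will see that a DP can violate both conditions and still be determinate. A different problem, which we do not consider, concerns the moment measures of the \emph{law} of a random measure (\citealt{Konetal15}).

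Section \ref{prelim} recalls the link between determinacy and polynomial approximation and introduces a function that summarizes the weights. Section \ref{dp} treats the DP and weights with stretched exponential decay. Section \ref{power} gives the criterion for power law weights, and Section \ref{mix} shows how the answer changes when $P$ is smoothed by a kernel. Section \ref{disc} lists the cases that remain open. The proofs are collected in Appendix A.

\section{Preliminaries for the Moment Problem of a Random Measure}\label{prelim}

\subsection{Definition of Determinacy}

Let $\mu$ be a finite measure on $\R$ with finite moments of all orders. It is \emph{determinate} if no other measure on $\R$ has the same moments, and \emph{indeterminate} otherwise. The definition on $\R^d$ is the same, with mixed moments. Polynomials have complex coefficients throughout. For $0<p<1$, the space $L^p(\mu)$ carries the metric $\int|f-g|^p\ud\mu$.

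We use two classical results. By the theorem of M.~Riesz (\citealt{Sch20}, Theorem 6.1), $\mu$ is determinate if and only if polynomials are dense in $L^2((1+x^2)\mu)$. By the theorem of Carleman, $\mu$ is determinate if
\begin{align}\label{carleman}
\sum_{n\geq1}\Big(\int x^{2n}\ud\mu\Big)^{-1/(2n)}=\infty.
\end{align}
For $0<p<\infty$, define
\[
\lambda_p(\mu)=\inf\Big\{\int|f|^p\ud\mu:\ f\text{ is a polynomial and }f(\ii)=1\Big\}.
\]

\begin{prop}\label{equiv}
Suppose that the support of $\mu$ has a finite accumulation point, and let $0<p<\infty$. The following are equivalent:\\
(a) polynomials are dense in $L^p(\mu)$;\\
(b) $\lambda_p(\mu)=0$;\\
(c) $\lambda_p((1+x^2)^r\mu)=0$ for every $r\geq0$.\\
For $p=2$, each of them is equivalent to the determinacy of $\mu$.
\end{prop}

This proposition belongs to the theory of Riesz and Mergelyan (\citealt{Koo88}, Chapters V and VI). For $p=2$, condition (c) is the infinite index of determinacy of \citet{BerDur95}. We include a proof because we need exponents below one.

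\subsection{Random Measures and Existence of Moments}

The weights in Model \eqref{model} enter our results only through the function
\[
\Phi(t)=\sum_{k\geq1}\min(1,tw_k),\qquad t\geq0.
\]
It is continuous, concave, strictly increasing and unbounded. It satisfies $\Phi(t)\leq t$, with equality on $[0,1]$. We write $g_1\asymp g_2$ if $g_1/g_2$ stays between two positive constants near infinity.

We always argue conditionally on the weights. Assumptions on $\Phi$ are meant to hold almost surely, and their constants may be random. For any measurable $g:\R\to[0,\infty)$,
\begin{align}\label{basic}
E\min\Big(1,\int g\,\ud P\Big)\leq E\sum_{k\geq1}\min\{1,w_kg(X_k)\}=\int\Phi(g)\,\ud H.
\end{align}

A homogeneous NRMI has $w_k=J_k/\sum_lJ_l$. Here the $J_k$ are the points of a Poisson process on $(0,\infty)$ whose intensity $\rho$ has infinite mass and a finite Laplace exponent $\Psi(t)=\int(1-e^{-tv})\rho(\ud v)$. For the DP, $\Psi(t)$ is a multiple of $\log(1+t)$. For the NGGP with index $\sigma\in(0,1)$, it is a multiple of $(t+\tau)^\sigma-\tau^\sigma$, where $\tau\geq0$.

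\begin{prop}\label{phi}
(i) For measurable $g:\R\to[0,\infty)$, the integral $\int g\,\ud P$ is almost surely finite if $\int\Phi(g)\ud H<\infty$, and almost surely infinite otherwise.\\
(ii) For a homogeneous NRMI, $\Phi\asymp\Psi$ almost surely. In particular, $\Phi(t)\asymp\log t$ for the DP. For the NGGP and the PYP with index $\sigma\in(0,1)$, $\Phi(t)\asymp t^\sigma$.
\end{prop}

For the DP and for NRMIs, this is the integrability criterion of \citet{FeiTwe89} and \citet{Regetal03}. A PYP or NGGP has all moments exactly when $H$ does. A DP has all moments if
\begin{align}\label{ft}
\int\log(1+|x|)\,\ud H(x)<\infty,
\end{align}
and has no moment of positive order otherwise.

\section{Determinacy of the Dirichlet Process}\label{dp}

Our first theorem shows that \eqref{ft} already implies determinacy. No regularity is required of $H$, which may have atoms.

\begin{theorem}\label{thmdp}
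Suppose that $\Phi(t)=O(\log t)$ and that $H$ satisfies \eqref{ft}. Then almost surely $P$ has all moments, polynomials are dense in $L^p(P)$ for every $0<p<\infty$, and $P$ is determinate. In particular, a DP is almost surely determined by its moments if and only if \eqref{ft} holds.
\end{theorem}

The approximating polynomials in the proof depend on the realization of $P$. We start from a Chebyshev polynomial that is bounded on $[-L,L]$, and add a zero at each atom outside this interval whose weight is too large for its location. Condition \eqref{ft} makes the expected number of added zeros $o(L)$. This is small enough for the remaining weights to absorb the extra growth.

The theorem applies to DP posteriors, whose base measures differ from $H$ by finitely many atoms and a normalization. It also applies conditionally at each level of a hierarchical DP, where the base measure is discrete. Moreover, a measure on $\R^d$ is determinate whenever its $d$ coordinate marginals are (\citealt{Pet82}). The marginals of a DP are DPs, so we obtain the following.

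\begin{cor}\label{cord}
A DP on $\R^d$ whose base measure satisfies \eqref{ft} is almost surely determinate.
\end{cor}

\begin{remark}
Consider the regression $Y=B_0+B_1W_1+\cdots+B_dW_d$, where $B$ has law $P$ and is independent of $W$. Suppose that the law of $Y$ given $W=w$ is known only for $w$ in a bounded open set. If $P$ has all moments, then so does every observationally equivalent law, since $d+1$ linearly independent forms in $B$ have all moments. The polynomials $w\mapsto E(Y^n\mid W=w)$ give all mixed moments of $B$. By Corollary \ref{cord}, almost every draw from a DP satisfying \eqref{ft} is therefore identified among all distributions on $\R^{d+1}$.
\end{remark}

The logarithmic growth of $\Phi$ reflects the geometric decay of the weights of a DP. To see how far it can be relaxed, let $\Phi(t)\asymp(\log t)^b$ with $b>1$. This holds for the NRMI with $\rho(\ud v)=v^{-1}\{\log(1/v)\}^{b-1}\ud v$ on $(0,1)$. We use the following condition, which is satisfied by the Student's $t$ distribution with $a$ degrees of freedom.

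\medskip
\noindent (PL) The base measure has a density $h$ with $h(x)\asymp|x|^{-1-a}$ as $x\to\pm\infty$, for some $a>0$.
\medskip

\begin{theorem}\label{thmlog}
Suppose that $\Phi(t)\asymp(\log t)^b$ with $b>1$.\\
(i) If $H(|x|>t)=O(t^{1-b})$, then almost surely $P$ has all moments, polynomials are dense in $L^p(P)$ for every $0<p<\infty$, and $P$ is determinate.\\
(ii) If (PL) holds with $a<b-1$, then almost surely $P$ has all moments and is indeterminate.\\
Hence under (PL), $P$ is almost surely determinate if and only if $a\geq b-1$.
\end{theorem}

So on this scale of priors, the DP is the last one for which finite moments guarantee determinacy.

\section{Necessary and Sufficient Conditions for Power Law Weights}\label{power}

\subsection{A General Criterion}

We now assume that $\Phi$ grows at least like a power, in the following sense.

\medskip
\noindent (LS) There are $c,\delta\in(0,1]$ such that $\Phi(st)\geq cs^\delta\Phi(t)$ for all $s,t\geq1$.
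\medskip

By Proposition \ref{phi}, this lower scaling condition holds for every homogeneous NRMI whose Laplace exponent is regularly varying with a positive index. Under (LS), $P$ has all moments exactly when $H$ does. The assumption on the support in the next theorem holds for every nonatomic $H$.

\begin{theorem}\label{thmpow}
Suppose that (LS) holds, that $H$ has all moments, and that the support of $H$ has a finite accumulation point. For $0<p<\infty$, let
\begin{align}\label{crit}
\Lambda_p=\inf\Big\{\int\Phi(|f|^p)\,\ud H:\ f\text{ is a polynomial and }f(\ii)=1\Big\}.
\end{align}
(i) If $\Lambda_p=0$, then almost surely polynomials are dense in $L^p(P)$.\\
(ii) If $\Lambda_p>0$, then almost surely they are not dense in $L^p(P)$.\\
In particular, $P$ is almost surely determinate if $\Lambda_2=0$ and almost surely indeterminate otherwise. For a homogeneous NRMI, $\Phi$ can be replaced by $\Psi$ in (LS) and in \eqref{crit}.
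\end{theorem}

Part (i) follows quickly from \eqref{basic}. Part (ii) says that nothing is gained by adapting the polynomials to the atoms, and it requires one inequality that holds for polynomials of all degrees at once. When $\Lambda_p>0$, a normalized polynomial of any degree is exponentially close on $[-j,j]$ to a polynomial of degree $O(j)$. Its level sets there are then essentially unions of $O(j)$ intervals, and the $P$-mass of all intervals can be bounded below simultaneously. The comparison loses only powers of $j$, which Proposition \ref{equiv} allows us to ignore.

\begin{remark}
Condition (LS) cannot be dropped. Take a DP whose base measure is Student's $t$ with $a\leq1$, so that $h(x)\geq c/(1+x^2)$. If $f(\ii)=1$, then the Poisson and Jensen inequalities give
\[
\int\frac{\log(1+|f(x)|^2)}{\pi(1+x^2)}\,\ud x\geq\log2.
\]
Hence $\Lambda_2>0$, although $P$ is determinate by Theorem \ref{thmdp}.
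\end{remark}

\subsection{Example: Pitman--Yor and Normalized Generalized Gamma Processes}

For these priors the criterion reduces to a change of exponent.

\begin{cor}\label{corpy}
Let $P$ be a PYP or an NGGP with index $\sigma\in(0,1)$, or more generally let $\Phi(t)\asymp t^\sigma$. Let $H$ be as in Theorem \ref{thmpow} and let $0<p<\infty$. Then, almost surely,
\[
\text{polynomials are dense in }L^p(P)\iff\text{polynomials are dense in }L^{\sigma p}(H).
\]
In particular, $P$ is almost surely determinate if polynomials are dense in $L^{2\sigma}(H)$, and almost surely indeterminate otherwise.
\end{cor}

The remaining parameters of the prior play no role. Formally, $\sigma=1$ gives the moment problem for $H$ itself, while $\sigma=0$ gives approximation in measure, which is always possible, in agreement with Theorem \ref{thmdp}. See \citet{BerChr81} for the dependence of polynomial density on the exponent.

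The case $\sigma=1/2$ includes the normalized inverse Gaussian process and has a geometric meaning. By Naimark's theorem (\citealt{Akh65}, Section 2.3), polynomials are dense in $L^1(H)$ if and only if $H$ is an extreme point of the convex set of measures with the same moments. Thus a normalized inverse Gaussian process with a nonatomic base measure is determinate exactly when its base measure is such an extreme point.

The next corollary gives concrete indeterminate cases. A DP is determinate for all of these base measures.

\begin{cor}\label{corkrein}
Let $\Phi(t)\asymp t^\sigma$ with $\sigma\in(0,1)$. Suppose that $H$ is lognormal, or that $H$ has all moments and a density with $\int(1+x^2)^{-1}\log h(x)\,\ud x>-\infty$. Then $P$ is almost surely indeterminate.
\end{cor}

\section{Determinacy of Location Mixture Models}\label{mix}

In density estimation $P$ is usually a mixing measure. Let $\kappa$ be a probability density with all moments, and let $F$ be the distribution with density
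\[
x\mapsto\int\kappa(x-y)\,\ud P(y).
\]
A single zero of a polynomial cancels an atom, but it does not cancel an atom that has been spread out. This changes the threshold.

\begin{theorem}\label{thmmix}
Suppose that $\Phi(t)\asymp(\log t)^b$ with $b\geq1$.\\
(i) If $H(|x|>t)=O(t^{-b})$ and $\int e^{\epsilon|x|}\kappa(x)\ud x<\infty$ for some $\epsilon>0$, then almost surely $F$ satisfies \eqref{carleman} and is determinate.\\
(ii) If (PL) holds with $a<b$, then almost surely $F$ has all moments and is indeterminate.
\end{theorem}

For example, a DP location mixture of normals with a Student's $t$ base measure is determinate if and only if $a\geq1$, whereas its mixing measure is determinate for every $a>0$. That convolution can destroy determinacy was shown by \citet{Ber85}. Here it happens with probability one, for a standard prior and for kernels with arbitrarily small support.

\begin{remark}
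Under (PL) with $a<1$, a DP almost surely violates Carleman's condition. Otherwise, by Minkowski's inequality, its convolution with the uniform density on $[0,1]$ would also satisfy \eqref{carleman}, contrary to part (ii). The base measure does not even have a mean. Theorem \ref{thmdp} therefore covers cases in which both sufficient conditions from the introduction fail.
\end{remark}

\section{Discussion}\label{disc}

We have solved the moment problem for the DP with an arbitrary base measure on $\R^d$. On the line, we have also solved it for the PYP, the NGGP and all NRMIs satisfying (LS), with an arbitrary nonatomic base measure. The two answers differ because a DP has so few large atoms that a polynomial can vanish at all of them at little cost, while under (LS) the large atoms are numerous enough to control every polynomial.

Some cases are not covered. When $\Phi$ grows faster than $\log t$ but violates (LS), we have an exact answer only for powers of the logarithm and under (PL). Theorem \ref{thmpow} excludes base measures supported on a closed discrete set, for which Proposition \ref{equiv} can fail. Finally, the proof of Theorem \ref{thmpow}(ii) uses the factorization of positive polynomials in one variable, and we do not know the criterion for a PYP on $\R^d$ with $d\geq2$.

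\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thelemma}{A.\arabic{lemma}}

\section{Technical Proofs}

The letter $C$ denotes a finite constant whose value may change between occurrences. Polynomial density can be tested with countably many polynomials and countably many continuous functions of compact support, so the events below are measurable.

The first lemma is a weak form of M.~Riesz's growth estimate, adapted to functionals such as \eqref{crit}. The factorization of $1+|f|^2$ in its proof is a standard device in weighted approximation (\citealt{Koo88}, Chapter VI).

\begin{lemma}\label{growth}
Let $\mu$ be a finite measure with all moments. Let $\varphi:[0,\infty)\to[0,\infty)$ be increasing and satisfy
\[
cs^\alpha\varphi(t)\leq\varphi(st)\leq s^\beta\varphi(t)\qquad(s\geq1,\ t\geq0)
\]
for some $c,\alpha,\beta>0$. Put $\varrho(f)=\int\varphi(|f|)\ud\mu$, and suppose that the infimum $\ell$ of $\varrho(f)$ over polynomials with $f(\ii)=1$ is positive. Then for every $K$ there is an $A$ such that every polynomial with $\varrho(f)\leq K$ satisfies
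\[
|f(z)|\leq e^{A\max(1,|z|)},\qquad z\in\mathbb{C}.
\]
\end{lemma}

\pf{Lemma \ref{growth}}
On the real line, $1+|f|^2$ is a strictly positive polynomial. It therefore equals $|g|^2$ for a polynomial $g$ whose zeros lie in the open lower half-plane. Since $|g|\leq2\max(1,|f|)$ on $\R$, we have $\varrho(g)\leq2^\beta\{\varphi(1)\mu(\R)+K\}$. If $|g(\ii)|\geq1$, then also $\varrho(g)\geq c|g(\ii)|^\alpha\ell$. Hence $\log|g(\ii)|\leq A_0$ for a constant $A_0$ that does not depend on $f$.

Let $u(x+\ii y)=\log|g(x+\ii|y|)|$. The functions $1/g(z)$, $f(z)/g(z)$ and $\overline{f(\bar z)}/g(z)$ are bounded and analytic in the upper half-plane, with modulus at most one on $\R$. By the maximum principle, $u\geq0$ and $\log|f|\leq u$ on $\mathbb{C}$.

Let $R\geq1$ and $|y|\leq2R$. The Poisson formula and Harnack's inequality give
\[
\frac{1}{5\pi R}\int_{-2R}^{2R}u(x+\ii y)\,\ud x
\leq\int\frac{R\,u(x+\ii y)}{\pi(x^2+R^2)}\,\ud x
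=u(\ii(R+|y|))\leq3R\,u(\ii)\leq3RA_0.
\]
The integral of $u$ over the square $[-2R,2R]^2$ is thus at most $60\pi A_0R^3$. If $|z|\leq R$, this square contains the disc of radius $R$ about $z$. Since $\log|f|$ is subharmonic, $\log|f(z)|\leq60A_0R$. \eop

\pf{Proposition \ref{equiv}}
By the assumption on the support, an entire function that vanishes $\mu$-almost everywhere vanishes identically. We apply Lemma \ref{growth} with $\varphi(t)=t^p$.

(a) implies (b). Suppose that $\lambda_p(\mu)>0$ and that polynomials $f_n$ converge to $1/(x-\ii)$ in $L^p(\mu)$. By Lemma \ref{growth} and Montel's theorem, a subsequence converges locally uniformly to an entire function $G$. Then $(z-\ii)G(z)=1$ holds $\mu$-almost everywhere, and hence everywhere. This is impossible at $z=\ii$.

(b) implies (a). Let $\mathcal{K}$ be the closure of the polynomials in $L^p(\mu)$. If $f(\ii)=1$, then $(1-f)/(x-\ii)$ is a polynomial, and it differs from $1/(x-\ii)$ by at most $|f|$ on $\R$. So $1/(x-\ii)\in\mathcal{K}$. By polynomial division, $g/(x-\ii)\in\mathcal{K}$ for every polynomial $g$. As $1/(x-\ii)$ is bounded, $\mathcal{K}$ is invariant under multiplication by it. It is also invariant under complex conjugation, so it contains all functions $(x-\ii)^{-m}(x+\ii)^{-n}$ with $m,n\geq0$. By the Stone--Weierstrass theorem it contains $C_0(\R)$, which is dense.

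(b) implies (c). It suffices to treat $r=mp/2$ with $m$ a positive integer. Suppose that $\lambda_p((1+x^2)^r\mu)>0$, and choose $f_n$ with $f_n(\ii)=1$ and $\int|f_n|^p\ud\mu\to0$. Write $f_n=(z+\ii)^mg_n+v_n$ with $\deg v_n<m$. Let $c_n$ be the maximum of $1$ and the moduli of the coefficients of $v_n$. The integrals
\[
\int|g_n/c_n|^p(1+x^2)^r\ud\mu=\int|(f_n-v_n)/c_n|^p\ud\mu
\]
are bounded. By Lemma \ref{growth}, along a subsequence $g_n/c_n\to G$ and $v_n/c_n\to v$ locally uniformly, where $G$ is entire and $\deg v<m$. By Fatou's lemma, the limit $(z+\ii)^mG+v$ of $f_n/c_n$ vanishes $\mu$-almost everywhere, and hence identically. Then $v$ vanishes to order $m$ at $-\ii$, so $v=0$. This forces $c_n=1$ eventually, so the limit of $f_n/c_n$ equals one at $\ii$, a contradiction.

Clearly (c) implies (b). Finally, Riesz's theorem and the equivalence of (a) and (b) for $(1+x^2)\mu$ show that $\mu$ is determinate exactly when $\lambda_2((1+x^2)\mu)=0$. For $p=2$, this condition follows from (c) and implies (b). \eop

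\pf{Proposition \ref{phi}}
A sum of independent nonnegative variables $Y_k$ converges almost surely if $\sum_kE\min(1,Y_k)<\infty$, and diverges almost surely otherwise. Together with the equality in \eqref{basic}, this proves (i).

For (ii), let $M(t)=\sum_k\min(1,tJ_k)$. Its mean $m(t)=\int\min(1,tv)\rho(\ud v)$ is continuous, tends to infinity, and lies between $\Psi(t)$ and $2\Psi(t)$. Its variance is at most $m(t)$. Choose $t_n$ with $m(t_n)=2^n$. By Chebyshev's inequality and the Borel--Cantelli lemma, $M(t_n)/2^n\in[1/2,3/2]$ eventually, and monotonicity gives $M\asymp\Psi$. Now $\Phi(t)=M(t/\sum_lJ_l)$ and $\Psi$ is concave, so $\Phi\asymp\Psi$.

The law of the ranked weights of a PYP with index $\sigma$ is absolutely continuous with respect to that of the normalized $\sigma$-stable process (\citealt{PitYor97}, Proposition 14). The latter is the NGGP with $\tau=0$, which gives the claim for the PYP. \eop

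The next lemma contains the construction behind Theorems \ref{thmdp} and \ref{thmlog}(i). For $|x|>L$, put
\[
s_L(x)=\log(e|x|/L)\geq1.
\]

\begin{lemma}\label{zeros}
Suppose that $P$ almost surely has all moments and that
\begin{align}\label{zerocond}
\lim_{\eta\to0+}\ \limsup_{L\to\infty}\ \frac{1}{\eta L}\int_{|x|>L}\Phi\big(e^{\eta Ls_L(x)}\big)\,\ud H(x)=0.
\end{align}
Then almost surely polynomials are dense in $L^p(P)$ for every $0<p<\infty$, and $P$ is determinate.
\end{lemma}

\pf{Lemma \ref{zeros}}
{\bf Step 1}: Choose the zeros. For positive integers $L$, define
\[
Z_{\eta,L}=\sum_{k:\,|X_k|>L}\min\big(1,w_ke^{\eta Ls_L(X_k)}\big),
\qquad\xi(\eta)=\liminf_{L\to\infty}\frac{Z_{\eta,L}}{\eta L}.
\]
By \eqref{basic}, \eqref{zerocond} and Fatou's lemma, $E\xi(\eta)\to0$ as $\eta\to0$. Hence $\inf_{j\geq1}\xi(1/j)=0$ almost surely. Fix a realization with this property and with all moments, and fix $p\geq1$. There are an $\eta>0$ and a sequence $L\to\infty$ along which $Z_{\eta,L}\leq\eta L/(8p)$. All limits below are taken along this sequence.

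Let $D_L$ be the set of indices whose term in $Z_{\eta,L}$ equals one. It has $n_L\leq\eta L/(8p)$ elements. Put
\[
Q_L(x)=\prod_{k\in D_L}\Big(1-\frac{x^2}{X_k^2}\Big).
\]
On $[-L,L]$ we have $\max(0,1-n_Lx^2/L^2)\leq Q_L(x)\leq1$, so $Q_L\to1$ pointwise. For $|x|>L$, each factor has modulus at most $x^2/L^2$, so $|Q_L(x)|\leq e^{2n_Ls_L(x)}$.

\medskip\noindent{\bf Step 2}: Approximate exponentials of small frequency. Let $T_m$ be the Chebyshev polynomial of degree $m$. Then
\[
T_m(x/L)=\cos\{m\pi/2-m\arcsin(x/L)\}\quad(|x|\leq L),
\qquad|T_m(x/L)|\leq(2|x|/L)^m\leq e^{ms_L(x)}\quad(|x|>L).
\]
Fix $0<t\leq\eta/(8p)$ and a polynomial $u$ of degree $d$. Choose $m=tL+O(1)$ divisible by four, and let
\[
f_L(x)=u(x)\,T_m(x/L)\,Q_L(x).
\]
Then $f_L(x)\to u(x)\cos(tx)$ pointwise, and $|f_L|\leq|u|$ on $[-L,L]$.

For large $L$ we have $p(d+m+2n_L)\leq3\eta L/8+O(1)\leq\eta L/2$. Thus, for $|x|>L$,
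\[
|f_L(x)|^p\leq CL^{dp}e^{\eta Ls_L(x)/2}\leq CL^{dp}e^{-\eta L/2}e^{\eta Ls_L(x)}.
\]
Since $f_L$ vanishes at the atoms indexed by $D_L$,
\[
\int_{|x|>L}|f_L|^p\,\ud P\leq CL^{dp}e^{-\eta L/2}Z_{\eta,L}\to0.
\]
Combining this with dominated convergence on $[-L,L]$, we get $f_L\to u(x)\cos(tx)$ in $L^p(P)$. The choice $m\equiv1\pmod4$ gives $u(x)\sin(tx)$ in the same way.

\medskip\noindent{\bf Step 3}: Deduce density. By Step 2, the closure of the polynomials in $L^p(P)$ is invariant under multiplication by $e^{\ii tx}$ for $|t|\leq\eta/(8p)$. By iteration, it contains $e^{\ii tx}$ for every real $t$. These functions span a dense subspace, by the Hahn--Banach theorem and the uniqueness theorem for Fourier transforms.

Density for $p<1$ follows from the case $p=1$. By the Cauchy--Schwarz inequality, density in $L^4(P)$ implies density in $L^2((1+x^2)P)$, so $P$ is determinate. \eop

\pf{Theorem \ref{thmdp}}
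The moments are finite by Proposition \ref{phi}(i). For $\eta L\geq1$, the quantity under the limits in \eqref{zerocond} is at most $C\int_{|x|>L}s_L\,\ud H$. This tends to zero by \eqref{ft}, so Lemma \ref{zeros} applies. If \eqref{ft} fails, then a DP has no moments by Proposition \ref{phi}. \eop

All of our indeterminacy results use the following bound. It is a crude version, for general weights, of the uniform lower bounds on increments of subordinators in \citet{Haw71} and \citet{FriPru72}.

\begin{lemma}\label{net}
In Model \eqref{model}, almost surely there is a finite $\Gamma$ such that every interval $I$ with $H(I)>0$ satisfies $P(I)>0$ and
\begin{align}\label{netbound}
\Phi\Big(\frac1{P(I)}\Big)\leq\frac{\Gamma}{H(I)}\log\frac{e}{H(I)}.
\end{align}
In particular, $P$ and $H$ almost surely have the same support.
\end{lemma}

\pf{Lemma \ref{net}}
We may take $X_k=H^{-1}(U_k)$, where $H^{-1}$ is the quantile function and the $U_k$ are independent and uniform on $(0,1)$. Choose $t_n$ with $\Phi(t_n)=16n2^n$. For an open dyadic interval $\Delta\subset(0,1)$ of length $2^{-n}$, let
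\[
Y_\Delta=\sum_k\min(1,t_nw_k)\mathbf{1}\{U_k\in\Delta\}.
\]
This is a sum of independent variables in $[0,1]$, and its mean is $16n$. Chernoff's inequality gives $\Pr(Y_\Delta\leq8n)\leq e^{-2n}$. Since $\sum_n2^ne^{-2n}<\infty$, almost surely there is an $n_0\geq1$ such that, for all $n\geq n_0$ and all such $\Delta$,
\[
\sum_{k:\,U_k\in\Delta}w_k\geq Y_\Delta/t_n\geq1/t_n.
\]
The set $\{u:H^{-1}(u)\in I\}$ is an interval of length $H(I)$. It contains such a $\Delta$ for $n=\max\{n_0,\lceil\log_2(2/H(I))\rceil\}$. Hence $P(I)\geq1/t_n$ and $\Phi(1/P(I))\leq16n2^n$, which gives \eqref{netbound}. \eop

The right side of \eqref{netbound} decreases in $H(I)$, so any positive lower bound on $H(I)$ may be substituted.

\begin{lemma}\label{peak}
Let $\mu$ be a determinate measure whose support has a finite accumulation point, and let $0<\gamma<1$. Then there are polynomials $g_n$ and real numbers $x_n$ such that
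\[
|x_n|\to\infty,\qquad\int|g_n|^2\ud\mu\to0,\qquad|g_n(x_n)|=e^{|x_n|^\gamma},
\]
and such that $G_n(z)=g_n(x_n+z)/g_n(x_n)$ satisfies
\begin{align}\label{local}
|G_n(z)|\leq\exp\big(C|z|\,|x_n|^{\gamma-1}\big),\qquad|z|\leq|x_n|/2.
\end{align}
\end{lemma}

\pf{Lemma \ref{peak}}
Define
\[
V(re^{\ii\theta})=r^\gamma\,\frac{\cos\{\gamma(|\theta|-\pi/2)\}}{\cos(\gamma\pi/2)},\qquad|\theta|\leq\pi.
\]
This function is continuous, equals $|x|^\gamma$ on $\R$, and satisfies $V(z)\geq|z|^\gamma$. Off the real line it is harmonic, with $|\nabla V(z)|\leq C|z|^{\gamma-1}$. For a nonzero polynomial $g$, the function $\log|g|-V$ is subharmonic in each half-plane and tends to $-\infty$ at infinity. So $|g|\leq e^V$ on $\R$ implies $|g|\leq e^V$ on $\mathbb{C}$.

By Proposition \ref{equiv}, there are polynomials $f_n$ with $f_n(\ii)=1$ and $\int|f_n|^2\ud\mu\to0$. Let $M_n$ be the maximum of $|f_n|e^{-V}$ on $\R$, attained at $x_n$. Then $M_n\geq e^{-V(\ii)}$. Hence $g_n=f_n/M_n$ satisfies $\int|g_n|^2\ud\mu\to0$, and $|g_n|\leq e^V$ on $\mathbb{C}$ with equality at $x_n$. The gradient bound gives \eqref{local}.

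If a subsequence of $x_n$ were bounded, Montel's theorem would give an entire limit of the $g_n$ that is nonzero at a limit point of the $x_n$. By Fatou's lemma this limit would vanish $\mu$-almost everywhere, which is impossible. \eop

\pf{Theorem \ref{thmlog}}
In both parts the moments are finite by Proposition \ref{phi}(i).

(i) If $H(|x|>t)=O(t^{-q})$ for some $q>0$, then for $L\geq1$,
\begin{align}\label{tailsum}
\int_{|x|>L}s_L^b\,\ud H\leq\sum_{j\geq0}(j+2)^bH(|x|>e^jL)\leq CL^{-q}.
\end{align}
Take $q=b-1$. For $\eta L\geq1$, the quantity under the limits in \eqref{zerocond} is at most $C(\eta L)^{b-1}L^{1-b}=C\eta^{b-1}$. So Lemma \ref{zeros} applies.

(ii) Fix a realization satisfying Lemma \ref{net}, and suppose that $P$ is determinate. Apply Lemma \ref{peak} with $(1+a)/b<\gamma<1$, and let $I_n=[x_n-1,x_n+1]$. By (PL) and \eqref{netbound},
\[
\log\frac1{P(I_n)}\leq C\big(|x_n|^{1+a}\log|x_n|\big)^{1/b}=o(|x_n|^\gamma).
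\]
By \eqref{local}, for large $n$ the functions $G_n$ are uniformly bounded on the discs $|z|\leq|x_n|^{1-\gamma}$. Since $G_n(0)=1$, the Schwarz lemma shows that $G_n\to1$ uniformly on the unit disc. Therefore, for large $n$,
\[
\int|g_n|^2\ud P\geq\tfrac14e^{2|x_n|^\gamma}P(I_n)\to\infty,
\]
which contradicts Lemma \ref{peak}. \eop

\pf{Theorem \ref{thmpow}}
Almost surely $P$ has all moments and the same support as $H$, so Proposition \ref{equiv} applies to $P$.

(i) Choose $f_n$ with $f_n(\ii)=1$ and $\int\Phi(|f_n|^p)\ud H\leq2^{-n}$. By \eqref{basic}, $\int|f_n|^p\ud P\to0$ almost surely. Hence $\lambda_p(P)=0$.

(ii) We first note that (LS) extends to
\begin{align}\label{ls2}
\Phi(st)\geq cs^\delta\Phi(t),\qquad s\geq1,\ t\geq0.
\end{align}
Indeed, let $t<1$, so that $\Phi(t)=t$. If $st\leq1$, then $\Phi(st)=st$. Otherwise $\Phi(st)\geq c(st)^\delta\geq cs^\delta t$. By \eqref{ls2} and the concavity of $\Phi$, Lemma \ref{growth} applies to $\mu=H$ and $\varphi(t)=\Phi(t^p)$. So there is a positive integer $A$ such that $\varrho(f)=\int\varphi(|f|)\ud H=1$ implies
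\begin{align}\label{expbound}
|f(z)|\leq e^{Aj},\qquad|z|\leq ej,\quad j=1,2,\ldots.
\end{align}
Put $r=3/\delta$, and choose a positive integer $B$ with
\begin{align}\label{chooseB}
\sum_{j\geq1}\Big(4^pe^{-pBj}+\frac{2^pe^{-Bj}}{1-2^{-p}}\Big)\leq\frac12.
\end{align}
Fix a realization satisfying Lemma \ref{net}. Let $f$ be any polynomial with $\varrho(f)=1$, and set
\[
\eta=2^{p+r}\int|f|^p(1+x^2)^r\,\ud P.
\]
This is positive because $P$ has infinite support. We show that it is bounded below by a positive constant that does not depend on $f$. We may assume that $\eta\leq1$. The constants $C$ below may depend on the realization, but not on $f$, $j$ or $t$.

\medskip\noindent{\bf Step 1}: Decompose by location and level. Let $S_j=\{x:j-1\leq|x|<j\}$. Let $\mathcal{T}_j$ be the set of numbers $t=2^{l+2}e^{-Bj}$, $l=0,1,\ldots$, that do not exceed $e^{Aj}$. It has at most $2(A+B)j$ elements. Write $\epsilon_j(t)=H(S_j\cap\{|f|>t\})$.

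By \eqref{expbound}, every $x\in S_j$ satisfies either $|f(x)|\leq4e^{-Bj}$ or $t<|f(x)|\leq2t$ for some $t\in\mathcal{T}_j$. Since $\varphi(t)\leq t^p$ and $\varphi(2t)\leq2^p\varphi(t)$,
\begin{align}\label{levels}
\int_{S_j}\varphi(|f|)\,\ud H\leq4^pe^{-pBj}+2^p\sum_{t\in\mathcal{T}_j}\varphi(t)\epsilon_j(t).
\end{align}
The levels with $\epsilon_j(t)<e^{-(pA+B)j}$ contribute at most $e^{-Bj}/(1-2^{-p})$ to the last sum.

\medskip\noindent{\bf Step 2}: Bound the other levels. Fix $t\in\mathcal{T}_j$ with $\epsilon_j(t)\geq e^{-(pA+B)j}$. Let $f_j$ be the Taylor polynomial of $f$ at zero of order $(A+B)j$. By \eqref{expbound} and Cauchy's estimates,
\[
|f(x)-f_j(x)|\leq e^{Aj}\sum_{n>(A+B)j}e^{-n}\leq e^{-Bj},\qquad|x|\leq j.
\]
Consider the set
\[
\Omega=\{x\in S_j:\ |f_j(x)|>t-e^{-Bj}\}.
\]
It contains $S_j\cap\{|f|>t\}$, and $|f|\geq t/2$ on it. On the real line $|f_j|^2$ is a real polynomial of degree at most $2(A+B)j$. So $\Omega$ is a union of at most $6(A+B)j$ intervals, and one of them, say $I$, has $H(I)\geq\epsilon_j(t)/\{6(A+B)j\}$. In particular $\log(e/H(I))\leq Cj$, and \eqref{netbound} gives
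\[
\Phi(1/P(I))\leq Cj^2/\epsilon_j(t).
\]
On the other hand, $1+x^2\geq j^2/2$ on $S_j$, so $\eta\geq t^pj^{2r}P(I)$. By \eqref{ls2} with $s=j^{2r}/\eta\geq1$,
\[
\Phi(1/P(I))\geq\Phi(j^{2r}t^p/\eta)\geq c\,j^6\eta^{-\delta}\varphi(t).
\]
The last two displays yield $\varphi(t)\epsilon_j(t)\leq C\eta^\delta j^{-4}$.

\medskip\noindent{\bf Step 3}: Sum the bounds. Adding \eqref{levels} over $j$ and using \eqref{chooseB}, we obtain
\[
1=\varrho(f)\leq\frac12+C\eta^\delta\sum_{j\geq1}j^{-3}.
\]
Hence there is an $\eta_0>0$ such that $\int|f|^p(1+x^2)^r\ud P\geq\eta_0$ for all polynomials with $\varrho(f)=1$.

Now let $f$ be any polynomial with $f(\ii)=1$. The function $s\mapsto\varrho(f/s)$ is continuous and decreases from $\infty$ to $0$, so $\varrho(f/s)=1$ for some $s>0$. By \eqref{expbound}, $s\geq e^{-A}$. Therefore $\int|f|^p(1+x^2)^r\ud P\geq\eta_0e^{-pA}$. This shows that $\lambda_p((1+x^2)^rP)>0$, and Proposition \ref{equiv} gives (ii). The statement on determinacy is the case $p=2$.

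\medskip
Finally, let $\Phi_1$ and $\Phi_2$ be continuous increasing functions on $[0,\infty)$ that vanish exactly at zero, with $\Phi_1\asymp\Phi_2$. For each $\epsilon>0$ there is a $C_\epsilon$ with
\begin{align}\label{compare}
\Phi_2(t)\leq\Phi_2(\epsilon)+C_\epsilon\Phi_1(t),\qquad t\geq0,
\end{align}
and the same holds with the indices exchanged. So the infimum in \eqref{crit} vanishes for $\Phi_1$ if and only if it vanishes for $\Phi_2$. Condition (LS) also holds for both or for neither. By Proposition \ref{phi}(ii), this applies to $\Phi$ and $\Psi$. \eop

\pf{Corollary \ref{corpy}}
Condition (LS) holds with $\delta=\sigma$. By \eqref{compare}, $\Lambda_p=0$ if and only if $\lambda_{\sigma p}(H)=0$. Now apply Theorem \ref{thmpow}, and apply Proposition \ref{equiv} to $H$. \eop

\pf{Corollary \ref{corkrein}}
We use the usual argument for Krein's condition, which works for every exponent $q>0$. Suppose that $\omega$ is a probability density with $\int\omega\log(\omega/h)\,\ud x<\infty$, and that $\log|f(\ii)|\leq\int\omega\log|f|\,\ud x$ for all polynomials $f$. If $f(\ii)=1$, then Jensen's inequality gives
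\[
\log\int|f|^qh\,\ud x\geq q\int\omega\log|f|\,\ud x-\int\omega\log(\omega/h)\,\ud x\geq-\int\omega\log(\omega/h)\,\ud x.
\]
So $\lambda_q(H)>0$. Under the integral condition on $h$, take $\omega$ to be the standard Cauchy density. In the lognormal case, apply the Poisson inequality to $f(z^2)$ at $z=e^{\ii\pi/4}$. This produces a density $\omega$ on $(0,\infty)$ lying between two positive multiples of $x^{-1/2}(1+x)^{-1}$, and $|\log h(x)|\leq C(1+\log^2x)$. The claim follows from Proposition \ref{equiv} with exponent $q=2\sigma$ and Corollary \ref{corpy}. \eop

For the last proof we need Cartan's minimum modulus estimate.

\begin{lemma}\label{cartan}
(\citealt{Lev64}, Chapter I, Theorem 11) Let $G$ be analytic on $|z|\leq2eR$ with $G(0)=1$, and let $0<\eta\leq3e/2$. Then in $|z|\leq R$, outside a family of discs whose radii sum to at most $4\eta R$,
\[
\log|G(z)|\geq-\Big(2+\log\frac{3e}{2\eta}\Big)\log\max_{|v|=2eR}|G(v)|.
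\]
\end{lemma}

\pf{Theorem \ref{thmmix}}
In both parts $P$ has all moments, and so does $F$.

(i) Let $N_n=(\int|x|^n\ud P)^{1/n}$, let $K\geq e$, and put $L=Kn/e$. The function $|x/(Kn)|^n$ is at most $e^{-n}$ on $[-L,L]$ and at most $e^{ns_L(x)}$ elsewhere. By \eqref{basic} and by \eqref{tailsum} with $q=b$,
\[
\Pr(N_n\geq Kn)\leq e^{-n}+Cn^b\int_{|x|>L}s_L^b\,\ud H\leq e^{-n}+CK^{-b},
\]
where $C$ does not depend on $n$ or $K$. By Fatou's lemma, the variable
\[
\liminf_{m\to\infty}\frac{\sum_{n\leq m}n^{-1}\mathbf{1}\{N_{2n}\geq2Kn\}}{\sum_{n\leq m}n^{-1}}
\]
has mean at most $CK^{-b}$. With probability at least $1-2CK^{-b}$ it is less than $1/2$, and then
\[
\sum_{n\geq1}n^{-1}\mathbf{1}\{N_{2n}<2Kn\}=\infty.
\]
Minkowski's inequality and the assumption on $\kappa$ give $(\int x^{2n}\ud F)^{1/(2n)}\leq N_{2n}+Cn$. So $F$ satisfies \eqref{carleman} on this event. Letting $K\to\infty$ proves (i).

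(ii) Choose $\zeta,\gamma\in(0,1)$ with $(a+\zeta)/b<\gamma$. Fix a realization satisfying Lemma \ref{net}, suppose that $F$ is determinate, and apply Lemma \ref{peak} to $F$. Let
\[
R_n=|x_n|^{1-\zeta},\qquad I_n=[x_n-R_n/2,\ x_n+R_n/2].
\]
By (PL), $H(I_n)\asymp|x_n|^{-a-\zeta}$. So \eqref{netbound} gives
\[
\log\frac1{P(I_n)}\leq C\big(|x_n|^{a+\zeta}\log|x_n|\big)^{1/b}=o(|x_n|^\gamma).
\]
Choose $\epsilon>0$ and a bounded set $S$, of Lebesgue measure at least $2\epsilon$, on which $\kappa\geq\epsilon$.

For large $n$, \eqref{local} gives $\log|G_n|\leq C|x_n|^{\gamma-\zeta}$ on $|z|\leq2eR_n$. Apply Lemma \ref{cartan} with $R=R_n$ and $\eta=\epsilon/(8R_n)$. On $[-R_n,R_n]$, outside a set of Lebesgue measure at most $\epsilon$, we obtain
\[
\log|G_n|\geq-C|x_n|^{\gamma-\zeta}\log|x_n|.
\]
For large $n$ and every $y\in I_n$, the set $y-x_n+S$ lies in $[-R_n,R_n]$. Hence, uniformly in $y\in I_n$,
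\[
\int|g_n(y+v)|^2\kappa(v)\,\ud v\geq\epsilon^2\exp\{2|x_n|^\gamma-o(|x_n|^\gamma)\}.
\]
Integrating over $y\in I_n$ with respect to $P$ gives $\int|g_n|^2\ud F\to\infty$, which contradicts Lemma \ref{peak}. \eop

\end{document}
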